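\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Hd}{\mathbb{H}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}^d}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}^d}
\newcommand{\Ih}{\mathcal{I}_d}
\newcommand{\dint}{{\rm d}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\TG}{{\rm G}}
\newcommand{\oV}{\overline{V_d}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\dW}{\mathbf{d}_{\rm Wass}}
\newcommand{\dK}{\mathbf{d}_{\rm Kol}}
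\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\numberwithin{equation}{section}

\begin{document}
\title{Central limit theorems for hyperbolic Boolean models\\ without moment assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Geometric functionals of a stationary Boolean model are known to be asymptotically normal if the size of the typical particle has a finite second moment, and in Euclidean space heavier tails lead to stable limits. In this paper it is shown that in hyperbolic space the central limit theorem holds for every stationary Boolean model with compact convex particles, provided the mean absolute deviation is used for scaling. With the usual scaling, the known limit theorems and asymptotic covariance formulas are extended from a second moment to an $L\log L$ condition, and Berry--Esseen bounds that required three or four moments are obtained from two. The error bounds apply to general convex observation windows. The spherical Boolean model shows that the results are sharp.
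\end{abstract}

\section{Introduction}

A Boolean model is the union of the particles of a Poisson process of compact sets. We consider it in the hyperbolic space $\Hd$, $d\ge2$, and ask how large the particles may be before its geometric functionals cease to be asymptotically Gaussian. It turns out that this never happens.

Let $\eta$ be a locally finite Poisson process of compact convex subsets of $\Hd$ whose distribution is isometry invariant, and let
$$
Z:=\bigcup_{K\in\eta}K .
$$
The law of $\eta$ is described by an intensity $\gamma\in(0,\infty)$ and a typical particle $\TG$. We measure the size of a set $A$ by the volume $\oV(A)$ of its parallel set at distance one, and put
$$
X:=\oV(\TG).
$$
Local finiteness of $\eta$ is equivalent to $\E X<\infty$, so this condition is part of the definition of the model. Let $\phi$ be a geometric functional, such as the volume $V_d$, the surface area or the Euler characteristic, and let $\BB_R$ be a ball of radius $R$. Hug, Last and Schulte \cite{HLS24} proved asymptotic covariance formulas, a lower variance bound and central limit theorems for $\phi(Z\cap\BB_R)$ as $R\to\infty$, all under the assumption $\E X^2<\infty$. They obtained the rate $V_d(\BB_R)^{-1/2}$ in the Wasserstein distance if $\E X^3<\infty$, and in the Kolmogorov distance if $\E X^4<\infty$. To our knowledge these are the best results available. We improve them as follows.

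\begin{itemize}
\item {\em Central limit theorems.} Under the non-degeneracy condition on $\phi$ from \cite{HLS24}, and with no further assumption on $\TG$, the random variable $\phi(Z\cap\BB_R)$ is asymptotically normal when it is scaled by its mean absolute deviation. In both distances the error is at most a constant multiple of
\begin{equation}\label{eq:introrate}
\E\big[X\min\{1,X/\sqrt{V_d(\BB_R)}\}\big].
\end{equation}
The standard deviation can be used for scaling if $\E X\log X<\infty$. If $\E X^p<\infty$ for some $p\in(1,2]$, both distances are $O(V_d(\BB_R)^{-(p-1)/2})$. See Theorem \ref{thm:CLT}, which deals with general convex windows, and Corollary \ref{cor:balls}.
\item {\em Variances and covariances.} The asymptotic covariance formula and the multivariate central limit theorem hold if $\E X\log X<\infty$, and the lower variance bound always holds (Theorems \ref{thm:cov} and \ref{thm:lower}, Corollary \ref{cor:multi}).
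\item {\em Sharpness.} For the volume of a Boolean model of random balls, the variance has order $V_d(\BB_R)$ if and only if $\E X\log X<\infty$, and the rate $V_d(\BB_R)^{-1/2}$ holds if and only if $\E X^2<\infty$. Between these two conditions, \eqref{eq:introrate} is the exact order of the error. If $\E X\log X=\infty$, scaling by the standard deviation can produce a Gaussian limit with any variance in $[1/2,1]$ (Theorems \ref{thm:heavy} and \ref{thm:sharp}).
\end{itemize}

The moment conditions in \cite{HLS24} are those of the Euclidean theory, which was developed in \cite{HLS16} and refined in \cite{BST,LP18,SY19}. In $\R^d$ they cannot be relaxed in the above way. Bierm\'e, Durieu and Surgailis \cite{BDS} showed that if $\BP(V_d(\TG)>t)\sim ct^{-p}$ with $1<p<2$, then, under a condition on the extent of $\TG$, the volume of the Euclidean Boolean model has a $p$-stable limit.

The difference is a boundary effect. In $\R^d$, most congruent copies of a particle that hit a large ball lie inside it. In $\Hd$, most copies of a large particle that hit the window have very little volume in common with it. More precisely, if $\lambda$ is the Haar measure on the isometry group, then
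\begin{equation}\label{eq:introweak}
\lambda(\{\varrho\colon V_d(\varrho A\cap B)>t\})\le c_d\,\frac{V_d(A)V_d(B)}{t^2},\qquad t>0,
\end{equation}
whereas the kinematic formula gives only $t$ in the denominator. Inequality \eqref{eq:introweak} is a reformulation of Ionescu's endpoint estimate \cite{Ionescu} for the Kunze--Stein phenomenon \cite{Cowling,KS}. Our main observation is that it saves one moment of $X$ in the analysis of the Boolean model.

In the Kolmogorov distance we have to save a second moment. The second order Poincar\'e inequalities of \cite{LPS}, and their recent sharpening in \cite{TY}, contain the integrated fourth moment of the difference operator; see \cite{BPT,Trauthwein} for variants designed for lower moments. We prove a bound in which a truncated third power takes its place (Proposition \ref{prop:normal}). It combines the Malliavin--Stein approach of \cite{LPS} with Tikhomirov's differential equation for the characteristic function \cite{Tikhomirov} (see also \cite{ER}). Second order differences enter through an operator norm, as the Hessian does in \cite{Chatterjee}.

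Harmonic analysis has been applied to random structures in $\Hd$ before; see, for instance, \cite{BB,BT,Dickson}. A Gaussian limit with variance $1/2$ was discovered by Kabluchko, Rosen and Th\"ale \cite{KRT} for the surface area of a Poisson process of horospheres. Theorem \ref{thm:heavy} interpolates between their phenomenon and the usual central limit theorem.

Section \ref{sec:prelim} fixes the notation and lists what we use from \cite{HLS24}. The results are stated in Sections \ref{sec:cov}--\ref{sec:spherical}. Sections \ref{sec:intgeo} and \ref{sec:normal} provide the two main tools, integral geometric inequalities and a normal approximation bound for Poisson functionals. The results are then proved in Sections \ref{sec:proofvar}--\ref{sec:proofspherical}.

\section{Boolean models and geometric functionals}\label{sec:prelim}

We follow the notation of \cite{HLS24}. Let $d_h$ be the metric of $\Hd$, let $V_d=\cH$ be the volume, and fix $\sfp\in\Hd$. We write $\BB(x,r)$ for a closed ball, $\BB_r:=\BB(\sfp,r)$, and $A^{(1)}$ for the set of points at distance at most $1$ from $A$. Thus $\oV(A)=V_d(A^{(1)})$ and $\oV(\varnothing)=0$. The Euclidean unit ball in $\R^n$ has volume $\kappa_n$ and surface area $\omega_n$, and $V_d(\BB_r)=\omega_d\int_0^r\sinh^{d-1}(t)\,\dint t$. The isometry group $\Ih$ is unimodular. Its Haar measure $\lambda$ is normalized so that $\varrho\mapsto\varrho\sfp$ maps it to $\cH$. By Fubini's theorem,
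\begin{equation}\label{eq:kin}
\int V_d(\varrho A\cap B)\,\lambda(\dint\varrho)=V_d(A)V_d(B)
\end{equation}
for Borel sets $A,B$. We abbreviate $\min\{a,b\}$ by $a\wedge b$.

Let $\cK$ be the space of compact convex sets. By \cite[Section 2.2]{HLS24}, the intensity measure of $\eta$ is
\begin{equation}\label{eq:Lambda}
\Lambda=\gamma\iint\I\{\varrho G\in\cdot\}\,\lambda(\dint\varrho)\,\BQ(\dint G),
\end{equation}
where $\BQ$ is the law of the nonempty random set $\TG$, and $\E X<\infty$. Note that $X\ge V_d(\BB_1)$. Observation windows $W\in\cK$ are nonempty, and the set $[W]$ of particles hitting $W$ satisfies $\Lambda([W])<\infty$. From \eqref{eq:kin} and \eqref{eq:Lambda} we get
\begin{equation}\label{eq:first}
\int\oV(A\cap K)\,\Lambda(\dint K)\le\int V_d(A^{(1)}\cap K^{(1)})\,\Lambda(\dint K)=\gamma\,\E X\,\oV(A),\qquad A\in\cK .
\end{equation}

A real function $\phi$ on finite unions of sets from $\cK$ is a {\em geometric functional} if it is measurable, isometry invariant, bounded on the convex subsets of $\BB_1$, and additive, that is, $\phi(\varnothing)=0$ and $\phi(A\cup B)+\phi(A\cap B)=\phi(A)+\phi(B)$. Throughout, $c$ and $C$ denote positive finite constants that may change from line to line. They may depend on $d,\gamma,\BQ$, the functionals, and the parameter $\delta$ in Theorem \ref{thm:CLT}, but not on the window.

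Let $\xi$ be a Poisson process on $\cK$ whose intensity measure is at most $\Lambda$, and let $Z_\xi$ be its union set. Then
\begin{equation}\label{eq:phibound}
|\phi(A)|\le C\,\oV(A)\quad\text{and}\quad\|\phi(Z_\xi\cap A)\|_6\le C\,\oV(A),\qquad A\in\cK,
\end{equation}
with $C$ independent of $\xi$. For $\xi=\eta$ this is \cite[Lemmas 10.2 and 10.4(a)]{HLS24}. The proof there takes moments of a pathwise bound that increases with the configuration, so it also covers every thinning of $\eta$. Let $D_Kf(\xi):=f(\xi+\delta_K)-f(\xi)$ be the difference operator. With $L=K_1\cap\dots\cap K_n\cap W$, additivity gives (see \cite[Section 10]{HLS24})
\begin{equation}\label{eq:Dn}
D^n_{K_1,\dots,K_n}\phi(Z_\xi\cap W)=(-1)^n\big(\phi(Z_\xi\cap L)-\phi(L)\big).
\end{equation}
For a given window $W$ we define
$$
h(K):=V_d(K^{(1)}\cap W^{(1)}),\qquad k(K_1,K_2):=V_d(K_1^{(1)}\cap K_2^{(1)}\cap W^{(1)}).
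$$
By \eqref{eq:phibound} and \eqref{eq:Dn}, there is a constant $C_0$, independent of $\xi$ and $W$, such that
\begin{equation}\label{eq:Dbounds}
\|D_K\phi(Z_\xi\cap W)\|_6\le C_0h(K),\qquad\|D^2_{K_1,K_2}\phi(Z_\xi\cap W)\|_6\le C_0k(K_1,K_2).
\end{equation}

Consider the Banach space of measurable $\psi\colon\cK\to\R$ with $\psi(\varnothing)=0$ and finite norm $\sup_{A\ne\varnothing}|\psi(A)|/\oV(A)$. By \eqref{eq:first}, $J\psi(A):=\int\psi(A\cap K)\,\Lambda(\dint K)$ defines a bounded operator on it. In terms of $\phi^*(A):=\E\phi(Z\cap A)-\phi(A)$, the mean value formula \cite[Theorem 4.1(a)]{HLS24} says that
\begin{equation}\label{eq:star}
\phi^*=-e^{-J}\phi=-\sum_{n=0}^\infty\frac{(-1)^n}{n!}J^n\phi .
\end{equation}
Finally, \eqref{eq:phibound}, \eqref{eq:Dn} and the Fock space representation \cite[Theorem 18.6]{LP18} give, for geometric functionals $\phi$ and $\psi$,
\begin{equation}\label{eq:Fock}
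\Cov(\phi(Z\cap W),\psi(Z\cap W))=\sum_{n=1}^\infty\frac1{n!}\int(\phi^*\psi^*)(K_1\cap\dots\cap K_n\cap W)\,\Lambda^n(\dint(K_1,\dots,K_n)).
\end{equation}
None of these facts needs more than $\E X<\infty$. We also use the Poincar\'e inequality $\Var F\le\int\E|D_xF|^2\,\mu(\dint x)$ for square integrable functions $F$ of a Poisson process with intensity measure $\mu$; see \cite[Theorem 18.7]{LP18}.

We work with two measures of the size of the fluctuations,
$$
\sigma_\phi(W):=\sqrt{\Var\phi(Z\cap W)},\qquad b_\phi(W):=\sqrt{\pi/2}\;\E|\phi(Z\cap W)-\E\phi(Z\cap W)|.
$$
They would coincide for a Gaussian random variable. In general, $b_\phi(W)\le\sqrt{\pi/2}\,\sigma_\phi(W)$.

\section{Covariance formulas}\label{sec:cov}

For a unit tangent vector $u\in\mathbb S^{d-1}_\sfp$ at $\sfp$ and $t\in\R$, let $\BB_{u,t}$ be the horoball obtained as the limit of $\BB(\exp_\sfp((t+R)u),R)$ as $R\to\infty$. Let $\mu_{\rm hb}$ be the image of the measure $\frac{d-1}{\omega_d}e^{(d-1)t}\,\dint t\,\mathcal H^{d-1}_\sfp(\dint u)$ under $(u,t)\mapsto\BB_{u,t}$.

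\begin{theorem}\label{thm:cov}
Let $\phi$ and $\psi$ be geometric functionals.
\begin{itemize}
\item[{\rm(a)}] For all $W\in\cK$,
$$
\Var\phi(Z\cap W)\le C\,\oV(W)\,\E\big[X\log\big(e+X\wedge\oV(W)\big)\big].
$$
\item[{\rm(b)}] If $\E X\log X<\infty$ and $\phi,\psi$ are continuous on $\cK$, then
\begin{align*}
&\lim_{R\to\infty}\frac{\Cov(\phi(Z\cap\BB_R),\psi(Z\cap\BB_R))}{V_d(\BB_R)}\\
&=\sum_{n=1}^\infty\frac\gamma{n!}\iiint(\phi^*\psi^*)(G\cap K_2\cap\dots\cap K_n\cap B)\,\mu_{\rm hb}(\dint B)\,\Lambda^{n-1}(\dint(K_2,\dots,K_n))\,\BQ(\dint G),
\end{align*}
and the series converges absolutely.
\end{itemize}
\end{theorem}

For $\E X^2<\infty$, part (b) is \cite[Theorem 5.1(c)]{HLS24}. In $\R^d$, by contrast, the asymptotic variance of the volume is infinite as soon as $\E V_d(\TG)^2=\infty$.

\section{Lower bounds for fluctuations}\label{sec:lower}

We call $\phi$ {\em non-degenerate} if, for some $m\in\N_0$,
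\begin{equation}\label{eq:nondeg}
\iint\I\{\phi(G\cap K_1\cap\dots\cap K_m)\ne0\}\,\Lambda^m(\dint(K_1,\dots,K_m))\,\BQ(\dint G)>0 .
\end{equation}
This is the condition of \cite[Theorem 6.1]{HLS24}. It holds whenever $\BP(\phi(\TG)\ne0)>0$. Let $W_{-r}:=\{x\colon\BB(x,r)\subseteq W\}$.

\begin{theorem}\label{thm:lower}
For every non-degenerate geometric functional $\phi$ there are $r,c>0$ such that
$$
b_\phi(W)\ge c\,\frac{V_d(W_{-r})^{3/2}}{\oV(W)},\qquad W\in\cK .
$$
In particular, $\liminf_{R\to\infty}b_\phi(\BB_R)^2/V_d(\BB_R)>0$, and hence
\begin{equation}\label{eq:liminf}
\liminf_{R\to\infty}\frac{\Var\phi(Z\cap\BB_R)}{V_d(\BB_R)}>0 .
\end{equation}
\end{theorem}

Relation \eqref{eq:liminf} was shown in \cite{HLS24} for $\E X^2<\infty$ by means of a reverse Poincar\'e inequality. We avoid this assumption by inverting \eqref{eq:star}.

\section{Central limit theorems}\label{sec:CLT}

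Let $N$ be a standard normal random variable. The Wasserstein distance $\dW(U,N)$ is the supremum of $|\E H(U)-\E H(N)|$ over all $1$-Lipschitz functions $H$, and the Kolmogorov distance $\dK(U,N)$ is the supremum over all indicators of half-lines. We put $\dd:=\max\{\dW,\dK\}$ and
$$
\varepsilon(W):=\E\bigg[X\bigg(1\wedge\frac X{\oV(W)^{1/2}}\bigg)\bigg],\qquad
\varepsilon'(W):=\E\bigg[X\log\bigg(1+\frac X{\oV(W)^{1/2}}\bigg)\bigg].
$$
By dominated convergence, $\varepsilon(W)\to0$ as $\oV(W)\to\infty$ for {\em every} stationary Boolean model. The same is true of $\varepsilon'(W)$ if $\E X\log X<\infty$. Our main result is the following.

\begin{theorem}\label{thm:CLT}
Let $\phi$ be a geometric functional and let $\delta>0$. There is a constant $C$, depending only on $d,\gamma,\BQ,\phi$ and $\delta$, such that the following holds for all $W\in\cK$.
\begin{itemize}
\item[{\rm(a)}] If $b_\phi(W)\ge\delta\,\oV(W)^{1/2}$, then
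$$
\dd\bigg(\frac{\phi(Z\cap W)-\E\phi(Z\cap W)}{b_\phi(W)},N\bigg)\le C\,\varepsilon(W).
$$
\item[{\rm(b)}] If $\sigma_\phi(W)\ge\delta\,\oV(W)^{1/2}$, then
$$
\dd\bigg(\frac{\phi(Z\cap W)-\E\phi(Z\cap W)}{\sigma_\phi(W)},N\bigg)\le C\,\varepsilon'(W).
$$
\end{itemize}
\end{theorem}

For non-degenerate $\phi$, Theorem \ref{thm:lower} verifies both hypotheses for any family of windows for which $V_d(W_{-r})/\oV(W)$ is bounded away from zero. Large balls form such a family. Since $\log(1+x)\le x^{p-1}/(p-1)$ for $p\in(1,2]$, we obtain the following.

\begin{corollary}\label{cor:balls}
Let $\phi$ be a geometric functional and $F_R:=\phi(Z\cap\BB_R)$.
\begin{itemize}
\item[{\rm(a)}] If $\phi$ is non-degenerate, then $(F_R-\E F_R)/b_\phi(\BB_R)\overset d\longrightarrow N$ as $R\to\infty$.
\item[{\rm(b)}] If \eqref{eq:liminf} holds and $\E X\log X<\infty$, then $(F_R-\E F_R)/\sqrt{\Var F_R}\overset d\longrightarrow N$.
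\item[{\rm(c)}] If \eqref{eq:liminf} holds and $\E X^p<\infty$ for some $p\in(1,2]$, then, for all large $R$ and with $C$ depending also on $p$,
$$
\dd\bigg(\frac{F_R-\E F_R}{\sqrt{\Var F_R}},N\bigg)\le\frac C{V_d(\BB_R)^{(p-1)/2}} .
$$
\end{itemize}
\end{corollary}

The case $p=2$ of part (c) contains all three parts of \cite[Theorem 7.1]{HLS24}. For an integer-valued functional such as the Euler characteristic this rate is optimal, because the standardized distribution function is constant on intervals of length $(\Var F_R)^{-1/2}$.

\begin{corollary}\label{cor:multi}
Assume that $\E X\log X<\infty$. Let $\phi_1,\dots,\phi_m$ be geometric functionals such that the covariance matrix of
$$
V_d(\BB_R)^{-1/2}\big(\phi_i(Z\cap\BB_R)-\E\phi_i(Z\cap\BB_R)\big)_{i=1,\dots,m}
$$
converges to a matrix $\Sigma$ as $R\to\infty$, as is the case for continuous functionals. Then this vector converges in distribution to a centered Gaussian vector with covariance matrix $\Sigma$.
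\end{corollary}

This extends \cite[Theorem 7.3]{HLS24}. We do not address the speed of convergence of the covariance matrix, which is left open there.

\section{The spherical Boolean model}\label{sec:spherical}

In this section $\TG=\BB_\sfr$, where the random radius $\sfr$ satisfies $\BP(\sfr>0)>0$ and $\E e^{(d-1)\sfr}<\infty$. We consider the volume $F_R:=V_d(Z\cap\BB_R)$, which is non-degenerate. Put $v_d:=\E V_d(\TG)$ and
$$
\ell(R):=\E\big[e^{(d-1)\sfr}(\sfr\wedge R)\big],\qquad c_*:=\gamma e^{-2\gamma v_d}\,\frac{2^{4-d}\omega_d\kappa_{d-1}^2}{(d-1)^2}.
$$
Since $Xe^{-(d-1)\sfr}$ is bounded away from $0$ and $\infty$, the function $\ell$ is unbounded if and only if $\E X\log X=\infty$.

\begin{theorem}\label{thm:heavy}
If $\E X\log X=\infty$, then, as $R\to\infty$,
$$
\Var F_R\sim c_*e^{(d-1)R}\ell(R)\qquad\text{and}\qquad\frac{F_R-\E F_R}{\sqrt{c_*e^{(d-1)R}\ell(R/2)}}\overset d\longrightarrow N .
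$$
In particular, $\Var F_R/V_d(\BB_R)\to\infty$, and $(F_R-\E F_R)/\sqrt{\Var F_R}\overset d\longrightarrow N$ if and only if $\ell(R/2)/\ell(R)\to1$.
\end{theorem}

\begin{remark}\rm
Let $\sfr$ have a density proportional to $e^{-(d-1)t}t^{a-2}$ on $[2,\infty)$, where $0\le a<1$. Then $\ell$ is unbounded and regularly varying of index $a$, so $(F_R-\E F_R)/\sqrt{\Var F_R}$ has a Gaussian limit with variance $2^{-a}$. A density proportional to $e^{-(d-1)t}/(t\log^2t)$ gives the variance $1/2$. Hence $b_\phi$ cannot be replaced by $\sigma_\phi$ in Corollary \ref{cor:balls}(a).
\end{remark}

\begin{theorem}\label{thm:sharp}
Assume that $\E X^2=\infty$. Let $\Delta_R$ be the Wasserstein or the Kolmogorov distance between $N$ and either $(F_R-\E F_R)/\sigma_{V_d}(\BB_R)$ or $(F_R-\E F_R)/b_{V_d}(\BB_R)$.
\begin{itemize}
\item[{\rm(a)}] $V_d(\BB_R)^{1/2}\Delta_R\to\infty$ as $R\to\infty$.
\item[{\rm(b)}] If $\E X\log X<\infty$, then $\Delta_R\ge c\,\varepsilon(\BB_R)$ for all large $R$.
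\end{itemize}
\end{theorem}

For example, suppose that $\BP(X>t)$ has order $t^{-p}$ with $1<p<2$, which is the stable regime in $\R^d$. Then $\varepsilon(\BB_R)$, $\varepsilon'(\BB_R)$ and $\Delta_R$ all have exact order $V_d(\BB_R)^{-(p-1)/2}$. Thus the exponent in Corollary \ref{cor:balls}(c) cannot be increased for any $p$.

\section{Integral geometric inequalities}\label{sec:intgeo}

We use two theorems on convolution in a noncompact connected semisimple Lie group with finite center. The Kunze--Stein inequality, proved in general by Cowling \cite{Cowling}, states that
\begin{equation}\label{eq:KS}
\|f*g\|_2\le c_q\|f\|_2\|g\|_q,\qquad1\le q<2 .
\end{equation}
If the real rank is one, Ionescu \cite[Theorem A]{Ionescu} proved the Lorentz space inequality $\|f*g\|_{2,\infty}\le c\|f\|_{2,1}\|g\|_{2,1}$. For indicator functions, with $|\cdot|$ denoting Haar measure, it reads
\begin{equation}\label{eq:Ionescu}
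|\{\I_{E_1}*\I_{E_2}>t\}|\le c\,|E_1|\,|E_2|\,t^{-2},\qquad t>0 .
\end{equation}
For measurable $f,g\colon\Hd\to[0,\infty)$ and $\varrho\in\Ih$, put $[f,g](\varrho):=\int f(x)g(\varrho^{-1}x)\,\cH(\dint x)$.

\begin{lemma}\label{lem:KS}
There is a constant $c_d$ such that \eqref{eq:introweak} holds for all Borel sets $A,B$ of finite volume. Moreover,
\begin{align}
\int V_d(\varrho A\cap B)^2\,\lambda(\dint\varrho)&\le c_dV_d(A)V_d(B)\log\big(e+V_d(A)\wedge V_d(B)\big),\label{eq:square}\\
\int[f,g]^2\,\dint\lambda&\le c_d\min\big\{\|f\|_2^2\|g\|_{8/5}^2,\ \|f\|_{8/5}^2\|g\|_2^2\big\}.\label{eq:KSH}
\end{align}
\end{lemma}

\begin{proof}
The identity component $\Ih^0$ of $\Ih$ is isomorphic to ${\rm SO}_0(d,1)$, to which \eqref{eq:KS} and \eqref{eq:Ionescu} apply. If $\iota$ is a reflection fixing $\sfp$, then $\Ih$ is the disjoint union of $\Ih^0$ and $\Ih^0\iota$. So the restriction of $\lambda$ to $\Ih^0$ is a Haar measure, and both $\tau\mapsto\tau\sfp$ and $\tau\mapsto\tau^{-1}\sfp$ map it to $\cH/2$. With $\tilde f(\tau):=f(\tau\sfp)$ and $\check g(\tau):=g(\tau^{-1}\sfp)$ we have
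$$
[f,g](\varrho)=2(\tilde f*\check g)(\varrho),\qquad[f,g](\varrho\iota)=[f,g\circ\iota](\varrho),\qquad\varrho\in\Ih^0 .
$$
Since $V_d(\varrho A\cap B)=[\I_B,\I_A](\varrho)$, \eqref{eq:Ionescu} implies \eqref{eq:introweak}. Since $[f,g](\varrho)=[g,f](\varrho^{-1})$, \eqref{eq:KS} implies both bounds in \eqref{eq:KSH}.

For \eqref{eq:square}, apply $y^2\le y+\int_1^\infty2t\,\I\{y>t\}\,\dint t$ to $y=V_d(\varrho A\cap B)$, which is at most $V_d(A)\wedge V_d(B)$. Then use \eqref{eq:kin} and \eqref{eq:introweak}.
\end{proof}

For a symmetric kernel on a measure space, $\|\cdot\|_{\rm op}$ denotes the norm of the associated integral operator on $L^2$.

\begin{lemma}\label{lem:h}
Let $W\in\cK$, $s:=\oV(W)^{1/2}$, $\varepsilon:=\varepsilon(W)$ and $\varepsilon':=\varepsilon'(W)$. Then
\begin{itemize}
\item[{\rm(a)}] $\int h\,(h\wedge s)^2\,\dint\Lambda\le Cs^3\varepsilon$,
\item[{\rm(b)}] $\int h^2(h\wedge s)\,\dint\Lambda\le Cs^3\varepsilon'$,
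\item[{\rm(c)}] $\|k\|_{\rm op}\|h\|_{L^2(\Lambda)}\le Cs(s\varepsilon)^{3/4}\le Cs^2\varepsilon$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $h(K)\le\oV(K)$, \eqref{eq:Lambda} and \eqref{eq:introweak} give $\Lambda(h>t)\le Cs^2t^{-2}\,\E[X\I\{X>t\}]$. Hence every increasing, locally absolutely continuous function $g$ with $g(0)=0$ satisfies
$$
\int g(h)\,\dint\Lambda\le Cs^2\,\E\Big[X\int_0^Xg'(t)t^{-2}\,\dint t\Big].
$$
For $g(t)=t(t\wedge s)^2$ the inner integral is at most $3\int_0^X(1\wedge s/t)^2\,\dint t\le6(X\wedge s)$. For $g(t)=t^2(t\wedge s)$ it is at most $3\int_0^X(1\wedge s/t)\,\dint t\le6s\log(1+X/s)$. This proves (a) and (b).

Define $S\colon L^2(W^{(1)})\to L^2(\Lambda)$ by $Sf(K):=\int_{K^{(1)}\cap W^{(1)}}f\,\dint\cH$. Then $h=S1$, and $k$ is the kernel of $SS^*$. Therefore $\|k\|_{\rm op}\|h\|_{L^2(\Lambda)}\le s\|S\|^3$. H\"older's inequality gives $\|f\|_{8/5}^2\le s^{1/2}\|f\|_2^2$ for $f\in L^2(W^{(1)})$. By \eqref{eq:Lambda} and \eqref{eq:KSH},
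$$
\|Sf\|_{L^2(\Lambda)}^2\le\gamma\,\E\int\big[|f|,\I_{\TG^{(1)}}\big]^2\,\dint\lambda\le C\,\E\big[X(X^{1/4}\wedge s^{1/2})\big]\|f\|_2^2 .
$$
As $X\ge V_d(\BB_1)$, the Cauchy--Schwarz inequality yields
$$
\|S\|^2\le C\,\E[X(X\wedge s)^{1/2}]\le C\big(\E[X(X\wedge s)]\big)^{1/2}=C(s\varepsilon)^{1/2}.
$$
This proves the first inequality in (c). The second holds because $s^2\ge V_d(\BB_1)$, so that $s\varepsilon=\E[X(X\wedge s)]\ge c$.
\end{proof}

\section{Normal approximation of Poisson functionals}\label{sec:normal}

In this section $\xi$ is a Poisson process on an arbitrary measurable space, with finite intensity measure $\mu$.

\begin{proposition}\label{prop:normal}
Let $U$ be a function of $\xi$ with $\E U=0$ and $\E U^2=1$. Let $a_1$ and $a_2$ be bounded measurable functions, with $a_2$ symmetric, such that
$$
\|D_xU\|_6\le a_1(x)\quad\text{and}\quad\|D^2_{x,y}U\|_6\le a_2(x,y)\le a_1(x)
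$$
for all $x,y$. Then $\dd(U,N)\le66(\alpha+\beta)$, where
$$
\alpha:=\|a_2\|_{\rm op}\|a_1\|_{L^2(\mu)},\qquad\beta:=\int a_1^2\,(1\wedge a_1)\,\dint\mu .
$$
\end{proposition}

\begin{proof}
Put $\theta:=\|a_2\|_{\rm op}$. The Poincar\'e inequality gives $\|a_1\|_{L^2(\mu)}\ge1$, so $\theta\le\alpha$.

For $r\in[0,1]$, let $P_rf(\xi)$ be the conditional expectation, given $\xi$, of $f$ evaluated at the sum of an $r$-thinning of $\xi$ and an independent Poisson process with intensity measure $(1-r)\mu$. The operator $P_r$ is a contraction on $L^6$ and satisfies $D_yP_r=rP_rD_y$; see \cite[Section 20.1]{LP18}. Thus $u_x:=\int_0^1P_rD_xU\,\dint r$ satisfies $\|u_x\|_6\le a_1(x)$ and $\|D_yu_x\|_6\le a_2(x,y)$. The covariance identity \cite[Theorem 20.2]{LP18} gives
\begin{equation}\label{eq:IBP}
\E[Uf(U)]=\E\int\big(f(U+D_xU)-f(U)\big)u_x\,\mu(\dint x)
\end{equation}
for Lipschitz functions $f$. Let $g_t(z):=e^{itz}-1-itz$ and
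$$
Y:=\int(D_xU)\,u_x\,\mu(\dint x),\qquad Y_t:=\int g_t(D_xU)\,u_x\,\mu(\dint x).
$$
By \eqref{eq:IBP}, $\E Y=1$ and
\begin{equation}\label{eq:IBPexp}
\E[Ue^{itU}]=\E[e^{itU}(itY+Y_t)],\qquad t\in\R .
\end{equation}

{\em Step 1: moments of $Y$ and $Y_t$.} For a Lipschitz function $g$ with $g(0)=0$, applying $D_y$ to $\int g(D_xU)u_x\,\mu(\dint x)$ gives
\begin{equation}\label{eq:DY}
\int\Big[\big(g(D_xU+D^2_{x,y}U)-g(D_xU)\big)(u_x+D_yu_x)+g(D_xU)D_yu_x\Big]\,\mu(\dint x).
\end{equation}
For $g(z)=z$ the integrand has $L^2(\BP)$-norm at most $3a_1(x)a_2(x,y)$. The inequalities of Poincar\'e and Minkowski therefore give
\begin{equation}\label{eq:varY}
\|Y-1\|_2\le3\alpha .
\end{equation}
Let $t>0$ and $\bar t:=\max\{1,t\}$. Since $|g_t'(z)|\le2t(1\wedge t|z|)$, for $g=g_t$ the integrand in \eqref{eq:DY} is bounded in modulus by
$$
2t\,\big(1\wedge t(|D_xU|+|D^2_{x,y}U|)\big)\big(|D^2_{x,y}U|\,|u_x+D_yu_x|+|D_xU|\,|D_yu_x|\big).
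$$
The first bracket has $L^6$-norm at most $2(1\wedge ta_1(x))$, and the second has $L^3$-norm at most $3a_1(x)a_2(x,y)$. Hence $\|Y_t-\E Y_t\|_2\le12t\theta\,\|a_1(1\wedge ta_1)\|_{L^2(\mu)}$. Similarly, $|\E Y_t|\le2t\int a_1^2(1\wedge ta_1)\,\dint\mu$. As $(1\wedge ta_1)^2\le1\wedge ta_1\le\bar t\,(1\wedge a_1)$, we obtain
\begin{equation}\label{eq:Yt}
\|Y_t-\E Y_t\|_2\le12t\min\big\{\alpha,\theta\sqrt{\bar t\beta}\big\},\qquad|\E Y_t|\le2t\bar t\beta .
\end{equation}

{\em Step 2: the Wasserstein distance.} By Stein's method \cite[Lemma 2.4]{CGS}, $\dW(U,N)$ is at most the supremum of $|\E[f'(U)-Uf(U)]|$ over all $f$ with $\|f'\|_\infty\le1$ and $\|f''\|_\infty\le2$. Such $f$ satisfy $|f(y+z)-f(y)-f'(y)z|\le2|z|(1\wedge|z|)$. So \eqref{eq:IBP}, \eqref{eq:varY} and H\"older's inequality give $\dW(U,N)\le3\alpha+2\beta$.

{\em Step 3: the characteristic function.} Let $\varphi(t):=\E e^{itU}$ and $A(t):=-t+i\,\E Y_t$. By \eqref{eq:IBPexp}, \eqref{eq:varY} and \eqref{eq:Yt}, $|\varphi'(t)-A(t)\varphi(t)|\le15\alpha t$ for $t\ge0$. Variation of constants gives
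\begin{equation}\label{eq:ODE}
\Big|\varphi(t)-\exp\Big(\int_0^tA\Big)\Big|\le15\alpha\int_0^tr\exp\Big(\int_r^t\operatorname{Re}A\Big)\,\dint r,\qquad t\ge0 .
\end{equation}
For the Kolmogorov bound we may assume that $\beta\le1/4$. Put $T:=1/(4\beta)\ge1$. For $0\le t\le T$, \eqref{eq:Yt} shows that $\operatorname{Re}A(t)\le-t/2$, whence
\begin{equation}\label{eq:phi}
|\varphi(t)|\le e^{-t^2/4}+30\alpha,\qquad0\le t\le T .
\end{equation}

{\em Step 4: the Kolmogorov distance.} Inserting \eqref{eq:ODE} into Esseen's inequality would cost a factor $\log T$, so we solve Stein's equation for smoothed indicators instead. Let $q_T(y):=\frac1{2\pi}\int_{-T}^T(1-|v|/T)e^{ivy}\,\dint v$ be the Fej\'er density and $H_z(y):=\int_{y-z}^\infty q_T(v)\,\dint v\in[0,1]$. The smoothing lemma \cite[Section XVI.3, Lemma 1]{Feller} gives
\begin{equation}\label{eq:smooth}
\dK(U,N)\le2\sup_{z\in\R}|\E H_z(U)-\E H_z(N)|+4/T .
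\end{equation}
Fix $z$. The bounded solution of $f'(y)-yf(y)=H_z(y)-\E H_z(N)$ satisfies $\|f'\|_\infty\le2$ by \cite[Lemma 2.4]{CGS}. Its Ornstein--Uhlenbeck representation (see \cite[Section 3.5]{NP}) is
\begin{align*}
f(y)&=-\int_0^1\E H_z'\big(ry+\sqrt{1-r^2}N\big)\,\dint r\\
&=\frac1{2\pi}\int_{-T}^T\int_0^1\Big(1-\frac{|v|}T\Big)e^{-ivz}e^{irvy}e^{-(1-r^2)v^2/2}\,\dint r\,\dint v .
\end{align*}
The substitution $t=rv$ shows that $f(y)=\int_{-T}^Te^{ity}m(t)\,\dint t$ with an integrable function $m$ such that
$$
|m(\pm t)|\le\frac1{2\pi}\int_t^\infty\frac{e^{-(v^2-t^2)/2}}v\,\dint v\le\frac{\min\{\sqrt{\pi/2},1/t\}}{2\pi t}\le\frac1{2t\bar t},\qquad t>0 .
$$
Integrating \eqref{eq:IBPexp} against $m$, we find
$$
\E[f'(U)-Uf(U)]=\E[f'(U)(1-Y)]-\int_{-T}^Tm(t)\,\E[e^{itU}Y_t]\,\dint t .
$$
Now $|\E[e^{itU}Y_t]|$ is even in $t$ and at most $|\varphi(t)|\,|\E Y_t|+\|Y_t-\E Y_t\|_2$. By \eqref{eq:varY}, \eqref{eq:Yt} and \eqref{eq:phi},
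\begin{align*}
|\E H_z(U)-\E H_z(N)|&\le6\alpha+\int_0^T\Big(2\beta\big(e^{-t^2/4}+30\alpha\big)+12\theta\sqrt{\beta/t}\Big)\,\dint t\\
&\le6\alpha+2\sqrt\pi\,\beta+60\alpha\beta T+24\theta\sqrt{\beta T}\le33\alpha+4\beta .
\end{align*}
Together with \eqref{eq:smooth} this gives $\dK(U,N)\le66\alpha+24\beta$.
\end{proof}

\section{Proofs of the results for variances and covariances}\label{sec:proofvar}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
The Poincar\'e inequality and \eqref{eq:Dbounds} give $\Var\phi(Z\cap W)\le C_0^2\int h^2\,\dint\Lambda$. So (a) follows from \eqref{eq:Lambda} and \eqref{eq:square}.

For (b) we follow \cite[Section 12.1]{HLS24}, with a better majorant. For $L\in\cK$ put
$$
\Phi_R(L):=\frac1{V_d(\BB_R)}\int(\phi^*\psi^*)(L\cap\BB(x,R))\,\cH(\dint x).
$$
By \eqref{eq:Fock}, \eqref{eq:Lambda} and isometry invariance, the covariance divided by $V_d(\BB_R)$ equals
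\begin{equation}\label{eq:covseries}
\sum_{n=1}^\infty\frac\gamma{n!}\iint\Phi_R(G\cap K_2\cap\dots\cap K_n)\,\Lambda^{n-1}(\dint(K_2,\dots,K_n))\,\BQ(\dint G).
\end{equation}
For each $L\in\cK$, \cite[Lemma 8.6]{HLS24} shows that $\phi(L\cap\BB(\exp_\sfp((t+R)u),R))\to\phi(L\cap\BB_{u,t})$ for almost all $(u,t)$. By \eqref{eq:star}, Fubini's theorem and dominated convergence, based on \eqref{eq:first} and \eqref{eq:phibound}, the same holds for $\phi^*$, and likewise for $\psi^*$. The function $(\phi^*\psi^*)(L\cap\cdot)$ is bounded and vanishes on sets that miss $L$. These are the hypotheses of \cite[Lemma 8.5]{HLS24}, which yields
$$
\lim_{R\to\infty}\Phi_R(L)=\int(\phi^*\psi^*)(L\cap B)\,\mu_{\rm hb}(\dint B).
$$
For $R\ge1$ and $L\subseteq G$, \eqref{eq:phibound} and \eqref{eq:square} give
$$
|\Phi_R(L)|\le\frac C{V_d(\BB_R)}\int V_d(L^{(1)}\cap\varrho\BB_{R+1})^2\,\lambda(\dint\varrho)\le C\,\oV(L)\log(e+\oV(G)).
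$$
With this majorant in place of $\Phi_R$, the $n$-th term of \eqref{eq:covseries} is, by \eqref{eq:first}, at most $C\gamma^n(\E X)^{n-1}\E[X\log(e+X)]/n!$. This is summable, and dominated convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By \eqref{eq:star}, $\phi=-e^J\phi^*$. If $\phi^*(G\cap K_1\cap\dots\cap K_n)$ vanished $\BQ\otimes\Lambda^n$-almost everywhere for every $n\in\N_0$, the same would thus be true of $\phi$, contrary to \eqref{eq:nondeg}. By monotone convergence there are $n\in\N_0$ and $r>0$ such that
$$
c_0:=\int\I\{G\subseteq\BB_r\}\int_{\cA^n}\phi^*(G\cap K_1\cap\dots\cap K_n)^2\,\Lambda^n(\dint(K_1,\dots,K_n))\,\BQ(\dint G)>0,
$$
where $\cA$ is the set of particles of diameter at most $2r$. Let $F:=\phi(Z\cap W)$ and $U:=\E[F\mid\eta_\cA]-\E F$, where $\eta_\cA$ is the restriction of $\eta$ to $\cA$. Since $\eta_\cA$ and $\eta-\eta_\cA$ are independent, the iterated differences of $U$ at particles from $\cA$ are the conditional expectations of those of $F$. We keep only the term of order $n+1$ in the Fock space representation of $\E U^2$. Using \eqref{eq:Dn} and \eqref{eq:Lambda}, and restricting to isometries with $\varrho\sfp\in W_{-r}$, we get
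$$
\E U^2\ge\frac1{(n+1)!}\int_{\cA^{n+1}}\phi^*(K_0\cap\dots\cap K_n\cap W)^2\,\Lambda^{n+1}(\dint(K_0,\dots,K_n))\ge\frac{\gamma c_0\,V_d(W_{-r})}{(n+1)!}.
$$

Put $w:=\oV(W)\ge V_d(\BB_1)$. On $\cA$ we have $h\le V_d(\BB_{2r+1})$. So \eqref{eq:Dbounds} and \eqref{eq:first} give $\int_\cA\|D_KU\|_4^j\,\Lambda(\dint K)\le Cw$ for $j=2,4$, and in particular $\E U^2\le Cw$. Moreover, $\E U^4<\infty$ by \eqref{eq:phibound}. Since $D_K(U^2)=2UD_KU+(D_KU)^2$, the Poincar\'e inequality for $U^2$ yields
$$
\E U^4\le Cw^2+Cw(\E U^4)^{1/2}+Cw,
$$
so that $\E U^4\le Cw^2$. By the inequalities of Jensen and H\"older,
$$
\E|F-\E F|\ge\E|U|\ge\frac{(\E U^2)^{3/2}}{(\E U^4)^{1/2}}\ge c\,\frac{V_d(W_{-r})^{3/2}}w .
$$
The statements on balls follow because $V_d(\BB_{R-r})$ and $V_d(\BB_{R+1})$ both have order $e^{(d-1)R}$.
\end{proof}

\section{Proofs of the central limit theorems}\label{sec:proofCLT}

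\begin{proof}[Proof of Theorem \ref{thm:CLT}]
We use $s,\varepsilon,\varepsilon'$ as in Lemma \ref{lem:h} and put $F:=\phi(Z\cap W)$. For a measurable set $\cA\subseteq\cK$, let $F_\cA:=\phi(Z_{\eta_\cA}\cap W)$ and $\sigma_\cA^2:=\Var F_\cA$. Suppose that $\sigma_\cA\ge\delta s/2$. By \eqref{eq:Dbounds}, Proposition \ref{prop:normal} applies to $U_\cA:=(F_\cA-\E F_\cA)/\sigma_\cA$, with $\mu$ the restriction of $\Lambda$ to $\cA\cap[W]$, $a_1=C_0h/\sigma_\cA$ and $a_2=C_0k/\sigma_\cA$. Restricting the measure does not increase the operator norm, so Lemma \ref{lem:h}(c) gives
\begin{equation}\label{eq:master}
\dd(U_\cA,N)\le C\varepsilon+Cs^{-3}\int_\cA h^2(h\wedge s)\,\dint\Lambda .
\end{equation}
Part (b) follows with $\cA=\cK$ from Lemma \ref{lem:h}(b) and $\varepsilon\le\varepsilon'/\log2$.

For (a), write $b:=b_\phi(W)$. The distance to be estimated is at most $2$, because both random variables have absolute mean $\sqrt{2/\pi}$. We may therefore assume that $\varepsilon$ is smaller than any given constant. Choose $\cA:=\{h\le s\}$. Lemma \ref{lem:h}(a) shows that
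\begin{equation}\label{eq:three}
\int_\cA h^3\,\dint\Lambda\le Cs^3\varepsilon,\qquad\int_{\cA^c}h\,\dint\Lambda\le Cs\varepsilon,\qquad\BP(F\ne F_\cA)\le\Lambda(\cA^c)\le C\varepsilon .
\end{equation}
Give the finitely many particles of $\eta$ in $\cA^c$ independent uniform marks in $[0,1]$. Let $\xi_t$ consist of $\eta_\cA$ and of the particles with mark less than $t$. This is a Poisson process with intensity measure at most $\Lambda$. We add the particles in the order of their marks and use the Mecke formula and \eqref{eq:Dbounds} to get
\begin{equation}\label{eq:L1}
\E|F-F_\cA|\le\int_0^1\int_{\cA^c}\E|D_K\phi(Z_{\xi_t}\cap W)|\,\Lambda(\dint K)\,\dint t\le C_0\int_{\cA^c}h\,\dint\Lambda\le Cs\varepsilon .
\end{equation}
Consequently, for small $\varepsilon$,
$$
\sigma_\cA\ge\E|F_\cA-\E F_\cA|\ge\sqrt{2/\pi}\,b-Cs\varepsilon\ge\delta s/2 .
$$
So \eqref{eq:master} applies, and with \eqref{eq:three} it gives $\dd(U_\cA,N)\le C\varepsilon$. For $U:=(F-\E F)/\sigma_\cA$ we obtain from \eqref{eq:three} and \eqref{eq:L1} that
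\begin{align*}
\dW(U,N)&\le\dW(U_\cA,N)+2\,\E|F-F_\cA|/\sigma_\cA\le C\varepsilon,\\
\dK(U,N)&\le\dK(U_\cA,N)+\BP(F\ne F_\cA)+|\E F-\E F_\cA|/\sigma_\cA\le C\varepsilon .
\end{align*}
The test function $y\mapsto|y|$ in the first line shows that $|b/\sigma_\cA-1|\le C\varepsilon$. Thus, for small $\varepsilon$, the ratio $\tau:=\sigma_\cA/b$ lies in $[1/2,2]$ and satisfies $|\tau-1|\le C\varepsilon$. We conclude that
$$
\dd\big((F-\E F)/b,N\big)=\dd(\tau U,N)\le2\,\dd(U,N)+\dd(\tau N,N)\le C\varepsilon,
$$
since $\dd(\tau N,N)\le|\tau-1|$ for $\tau\in[1/2,2]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:multi}]
For $x\in\R^m$, the functional $\sum_ix_i\phi_i$ is geometric and has asymptotic variance $x^\top\Sigma x$. If this is positive, Corollary \ref{cor:balls}(b) applies. Otherwise the corresponding linear combination tends to $0$ in $L^2$. The Cram\'er--Wold theorem gives the claim. For continuous functionals, $\Sigma$ exists by Theorem \ref{thm:cov}(b).
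\end{proof}

\section{Proofs for the spherical Boolean model}\label{sec:proofspherical}

Put $\nu:=d-1$. For $r,R\ge0$ and $0\le u\le(r+R)/2$, let $V(r,R,u)$ be the volume of the intersection of two balls with radii $r$ and $R$ whose centers are at distance $r+R-2u$.

\begin{lemma}\label{lem:lens}
We have $V(r,R,u)\le Ce^{\nu(u\wedge r\wedge R)}$. Moreover, $e^{-\nu u}V(r,R,u)\to2\kappa_{d-1}/\nu$ as $\min\{u,r-u,R-u\}\to\infty$.
\end{lemma}

\begin{proof}
Parametrize a geodesic through the centers by arc length $t$, so that the ball of radius $R$ is centered at $t=u-R$ and the other at $t=r-u$. In Fermi coordinates about this geodesic, with $y$ the distance from it, the volume element integrated over normal directions is $\omega_{d-1}\cosh(y)\sinh^{d-2}(y)\,\dint y\,\dint t$. By the hyperbolic theorem of Pythagoras, the intersection is described by
$$
\cosh y\le M(t):=\min\Big\{\frac{\cosh R}{\cosh(R-u+t)},\frac{\cosh r}{\cosh(r-u-t)}\Big\}.
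$$
Hence $V(r,R,u)=\kappa_{d-1}\int_\R(M(t)^2-1)_+^{\nu/2}\,\dint t$. We always have $M(t)\le2e^{u-|t|}$, and $e^{-u}M(t)\to e^{-|t|}$ in the stated limit. Both claims follow, using $V(r,R,u)\le V_d(\BB_{r\wedge R})$ and dominated convergence.
\end{proof}

From now on $W=\BB_R$, $s:=\oV(\BB_R)^{1/2}$, $\varepsilon:=\varepsilon(\BB_R)$ and $h_0(K):=V_d(K\cap\BB_R)\le h(K)$. Note that $s$ has order $e^{\nu R/2}$. For measurable $g\ge0$ with $g(0)=0$, polar coordinates give
\begin{equation}\label{eq:polar}
\int g(h_0)\,\dint\Lambda=2\gamma\omega_d\,\E\int_0^{(\sfr+R)/2}g(V(\sfr,R,u))\sinh^\nu(\sfr+R-2u)\,\dint u .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:heavy}]
For $y\in[0,\infty]$ let $I_R(y):=\int h_0^2\,\I\{h_0\le e^{\nu y}\}\,\dint\Lambda$. By Lemma \ref{lem:lens}, the function
$$
q(u):=e^{-\nu(r+R)}V(r,R,u)^2\sinh^\nu(r+R-2u)
$$
is at most $Ce^{-2\nu(u-r\wedge R)_+}$. Put $q_\infty:=2^{2-\nu}\kappa_{d-1}^2/\nu^2$ and let $\zeta>0$. There is $u_\zeta$, independent of $r$ and $R$, such that $|q(u)-q_\infty|\le\zeta$ and $c\le e^{-\nu u}V(r,R,u)\le C$ for $u\in[u_\zeta,r\wedge R-u_\zeta]$. The integral of $q$ outside this possibly empty interval is bounded in terms of $\zeta$. The measure of the part of the interval where $V(r,R,u)\le e^{\nu y}$ differs from $r\wedge R\wedge y$ by an amount bounded in terms of $\zeta$. Thus, for all $r,R,y$,
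$$
\Big|\int_0^{(r+R)/2}q(u)\I\{V(r,R,u)\le e^{\nu y}\}\,\dint u-q_\infty(r\wedge R\wedge y)\Big|\le\zeta\,(r\wedge R\wedge y)+C_\zeta .
$$
We insert this into \eqref{eq:polar}. Since $\E e^{\nu\sfr}<\infty$, $\ell(R)\to\infty$ and $2\gamma\omega_dq_\infty=e^{2\gamma v_d}c_*$, we obtain
\begin{equation}\label{eq:IR}
e^{-2\gamma v_d}I_R(\infty)\sim c_*e^{\nu R}\ell(R),\qquad e^{-2\gamma v_d}I_R(R/2)\sim c_*e^{\nu R}\ell(R/2).
\end{equation}

Next we show that the first chaos dominates, as it does in the Euclidean setting of \cite{BDS}. Since $V_d^*=-e^{-\gamma v_d}V_d$, the first term of the chaos expansion of $F_R-\E F_R$ is $e^{-\gamma v_d}S_R$, where $S_R:=\int h_0\,\dint(\eta-\Lambda)$. By \eqref{eq:Fock}, the remainder, which is orthogonal to $S_R$, has variance
$$
e^{-2\gamma v_d}\sum_{n=2}^\infty\frac1{n!}\int_{\BB_R}\int_{\BB_R}\Gamma(x,z)^n\,\cH(\dint x)\,\cH(\dint z),\qquad\Gamma(x,z):=\gamma\,\E V_d(\BB(x,\sfr)\cap\BB(z,\sfr)).
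$$
Lemma \ref{lem:lens} gives $V_d(\BB(x,r)\cap\BB(z,r))\le Ce^{\nu r}e^{-\nu d_h(x,z)/2}$, and so $\Gamma(x,z)\le Ce^{-\nu d_h(x,z)/2}$. By the invariance properties of $\lambda$, the variance of the remainder is at most
\begin{align*}
C\int_{\BB_R}\int_{\BB_R}e^{-\nu d_h(x,z)}\,\cH(\dint x)\,\cH(\dint z)&=C\int e^{-\nu d_h(\sfp,z)}V_d(\BB_R\cap\BB(z,R))\,\cH(\dint z)\\
&\le Ce^{\nu R}\int_0^\infty e^{-3\nu t/2}\sinh^\nu(t)\,\dint t\le Ce^{\nu R}.
\end{align*}
This is negligible compared with both quantities in \eqref{eq:IR}. As $\Var S_R=I_R(\infty)$, the formula for the variance follows.

Finally, write $S_R=S_R'+S_R''$, where $S_R'$ is the integral over $\{h_0\le e^{\nu R/2}\}$. By Lemma \ref{lem:h}(a), $\E|S_R''|\le Cs\varepsilon=o(\sqrt{I_R(R/2)})$. The variance of $S_R'$ is $I_R(R/2)$. Proposition \ref{prop:normal} with $a_2=0$ and Lemma \ref{lem:h}(a) give
$$
\dd\big(S_R'/\sqrt{I_R(R/2)},N\big)\le Cs^3\varepsilon\,I_R(R/2)^{-3/2}\to0 .
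$$
In view of \eqref{eq:IR}, this proves the limit theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\sigma^2:=\Var F_R$, $U:=(F_R-\E F_R)/\sigma$ and $m:=s\varepsilon=\E[X(X\wedge s)]$. By assumption $m\to\infty$. For large $R$, Theorems \ref{thm:lower} and \ref{thm:cov}(a) and H\"older's inequality give
\begin{equation}\label{eq:sigmas}
c\le\sigma^2/s^2\le C\,\E[X(X\wedge s)^{1/4}]\le Cm^{1/4}.
\end{equation}
We use the notation of the proof of Proposition \ref{prop:normal}, with $a_1=C_0h/\sigma$ and $a_2=C_0k/\sigma$. Lemma \ref{lem:h}(c) gives $\alpha\le Cs\,m^{3/4}/\sigma^2$.

The random variable $D_KU=V_d((K\cap\BB_R)\setminus Z)/\sigma$ is a decreasing function of $\eta$ with values in $[0,z_K]$, where $z_K:=h_0(K)/\sigma$, and with mean $e^{-\gamma v_d}z_K$. The same is then true of $u_K$. Since $A(t)=i\,\E\int(e^{itD_KU}-1)u_K\,\Lambda(\dint K)$, we get $|A(t)|\le t\,\E Y=t$. Let $t\in[1/2,1]$. Then the right-hand side of \eqref{eq:ODE} is at most $15\alpha$, and
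$$
\vartheta(t):=-\operatorname{Im}\int_0^tA=\E\int u_K\int_0^t\big(1-\cos(rD_KU)\big)\,\dint r\,\Lambda(\dint K)\in[0,1/2].
$$
It follows that
\begin{equation}\label{eq:Im}
-\operatorname{Im}\varphi(t)\ge e^{-1/2}\sin\vartheta(t)-15\alpha\ge\vartheta(t)/2-15\alpha .
\end{equation}
The innermost integral in $\vartheta(t)$ is at least $c(1\wedge D_KU)^2$. Also $1\wedge D_KU\ge(1\wedge z_K)D_KU/z_K$ if $z_K>0$. The Harris--FKG inequality \cite[Theorem 20.4]{LP18} and Jensen's inequality give
$$
\E[u_K(1\wedge D_KU)^2]\ge\E u_K\,\big(\E[1\wedge D_KU]\big)^2\ge e^{-3\gamma v_d}z_K(1\wedge z_K)^2 .
$$
Since $\sigma\ge cs$, we obtain $\vartheta(t)\ge c\,\sigma^{-3}\int h_0(h_0\wedge s)^2\,\dint\Lambda$.

By Lemma \ref{lem:lens} there is $u_0\ge1$ such that $V(r,R,u)\ge ce^{\nu u}$ for $u_0\le u\le r\wedge R-u_0$. For $R\ge2u_0$ we restrict the integral in \eqref{eq:polar} to $u_0\le u\le(\sfr-u_0)\wedge(R/2)$ and find
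$$
\int h_0(h_0\wedge s)^2\,\dint\Lambda\ge c\,e^{\nu R}\,\E\Big[e^{\nu\sfr}\big(e^{\nu((\sfr-u_0)\wedge(R/2))}-e^{\nu u_0}\big)\Big]\ge s^2(cm-C).
$$
With \eqref{eq:sigmas} and \eqref{eq:Im} this yields, for large $R$ and all $t\in[1/2,1]$,
\begin{equation}\label{eq:Imlower}
-\operatorname{Im}\varphi(t)\ge\frac{s^2}{\sigma^3}\big(cm-C-Cm^{7/8}\big)\ge c\,\frac{s^2m}{\sigma^3}.
\end{equation}

Fix a smooth probability density $\chi$ supported in $[1/2,1]$ and put $H(y):=\int\chi(t)\sin(ty)\,\dint t$. This is an odd Schwartz function, and $|\E H(U)|\ge cs^2m/\sigma^3$ by \eqref{eq:Imlower}. If $U'$ is either of the two scaled variables in the theorem, then $U=\tau U'$ with $0<\tau\le\sqrt{\pi/2}$. The Lipschitz constant and the total variation of $y\mapsto H(\tau y)$ are bounded uniformly in such $\tau$, and $\E H(\tau N)=0$. Hence $|\E H(U)|\le C\Delta_R$, that is,
$$
\Delta_R\ge c\,(s/\sigma)^3\,\varepsilon .
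$$
By \eqref{eq:sigmas}, $s\Delta_R\ge cm^{5/8}\to\infty$, which is (a). If $\E X\log X<\infty$, then $\sigma\le Cs$ by Theorem \ref{thm:cov}(a), and (b) follows.
\end{proof}

\end{document}
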